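\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity and classification of co-Higgs bundles on projective space}
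\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rayan proved that the rank-2 Schwarzenberger bundles on the projective plane, with their natural nonzero Higgs fields, form an 8-dimensional family of co-Higgs bundles that is preserved by small deformations. We extend this to every dimension $n\ge2$ and every rank $r\ge n$: Schwarzenberger co-Higgs bundles are dense in a generically smooth component of the moduli space, of dimension $2r(n+1)-4$. For $r=n$ we determine exactly which of them are rigid. On the plane, we classify the stable rank-2 co-Higgs bundles with nonzero Higgs field for all Chern classes, and find the irreducible components, the tangent dimensions and the singular locus of their moduli space. In particular, Rayan's family of index $k\ge3$ is an entire connected component of that space.
\end{abstract}

\maketitle

\section{INTRODUCTION}

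This paper asks how far the rigidity theorem of Rayan \cite{Ray} extends. The objects concerned come from generalized complex geometry \cite{Gua,Hit}.

\begin{definition}
A \textbf{co-Higgs bundle} on a projective manifold $X$ is a vector bundle $V$ with a Higgs field $\Phi\in H^0(\End V\otimes T_X)$ that is integrable, meaning $\Phi\wedge\Phi=0$. It is \textbf{stable} if every $\Phi$-invariant subsheaf of intermediate rank has smaller slope than $V$.
\end{definition}

All our Higgs fields are trace-free. Hitchin \cite[\S3.1]{Hit} produced co-Higgs bundles on $\PP^n$ by pushing line bundles down from finite covers. For the double cover $\PP^1\times\PP^1\to\PP^2$ branched along a smooth conic, the direct image of $\cO(0,k)$ is Schwarzenberger's bundle $V_k$ \cite{Sch}. The fields that descend to it have the form $\phi\otimes C$, where $\phi$ is $\cO(1)$-valued and $C\in H^0(T(-1))$. Rayan \cite[\S7]{Ray} proved that these co-Higgs bundles depend on 8 parameters. He also proved that for $\Phi\ne0$ they are \emph{rigid}, in the sense that all nearby co-Higgs bundles are of the same kind. He left three questions open, in \S6.2, \S7 and \S8.2 of his paper:
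\begin{itemize}
\item Does $V_3$ carry other integrable fields?
\item Is the family a topological component?
\item Does the theorem extend to singular conics?
\end{itemize}

Since then, nilpotent co-Higgs fields have been studied by Corr\^ea \cite{Corr} and by Ballico and Huh \cite{BH}. Banerjee \cite{Ban} computed the determinants of the fields on $V_k$ for $k\ne3$, and Cornea \cite{Corn} studied $\cO(d)$-valued fields on the same bundles. We compare with the last two papers in \S\ref{singular}.

\subsection{Results}

An immersed nondegenerate rational curve of degree $r\ge n$ in the dual of $\PP^n$ defines an $r$-sheeted cover of $\PP^n$ and Schwarzenberger bundles $V_k$ of rank $r$; compare \cite{Sch,Arr}. We call the Higgs fields that descend from the cover \emph{spectral}. We prove the following in Theorems \ref{rigid} and \ref{sharp} and Corollary \ref{component}.
\begin{itemize}
\item For all $r\ge n\ge2$ and $k\ge0$, a general spectral field on $V_k$ gives a rigid co-Higgs bundle. The moduli space is smooth there, of dimension $2r(n+1)-4$.
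\item For $r=n$ and $k>n$, the same holds for \emph{every} nonzero integrable field on $V_k$.
\item For $r=n$ and $k\le n$, a nonzero spectral field fails to be rigid exactly when $n\ge3$ and the field has the form $\phi\otimes C$.
\end{itemize}
The case $r=n=2$ is Rayan's theorem, without his extra hypothesis at $k=3$.

In rank 2 on the plane we replace local rigidity by a description of the whole moduli space. Every nonzero stable field has the form $\phi\otimes C$. If $\Gamma$ is the zero scheme of $\phi$, then the Zariski tangent space has dimension
\[
8+h^1(I_\Gamma(2))+\varepsilon,
\]
where $\varepsilon=1$ if $\phi$ and $C$ have a common zero and $\varepsilon=0$ otherwise (Theorem \ref{tangent}). Theorem \ref{plane} gives the components and the singular locus. It also shows that for $k\ge3$ no connected family of stable co-Higgs bundles with nonzero fields can leave the Schwarzenberger locus. Together these results answer the three questions above.

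\subsection{Range of the classification}

Twist a rank-2 bundle on $\PP^2$ so that $c_1\in\{0,-1\}$, and put $c=c_2$. Let $\bM^*(c_1,c)$ be the moduli space of stable co-Higgs bundles with these classes and with $\Phi\ne0$. Its irreducible components are listed in Table 1, and it is empty for all other classes. Here $\bS_k$ is the Schwarzenberger locus, $\bN_c$ consists of nilpotent fields, and the bundles in $\bL_c$ are modifications of $\cO^{\oplus2}$ along a line.

\medskip
\noindent\textbf{Table 1.}
\[
\begin{array}{|l|l|l|}\hline
(c_1,c)&\text{components}&\text{dimensions}\\\hline\hline
(-1,0),\ (0,0),\ (-1,1)&\text{closure of }\bS_0,\ \bS_1,\ \bS_2\text{ respectively}&8\\\hline
(0,m(m+1)),\ m\ge1&\bS_{2m+1}&8\\\hline
(-1,2)&\bL_2&9\\\hline
(-1,c),\ c\ge3\text{ not a square}&\bL_c,\ \bN_c&2c+5,\ 3c+2\\\hline
(-1,c),\ c=m^2,\ m\ge2&\bL_c,\ \bN_c,\ \bS_{2m}&2c+5,\ 3c+2,\ 8\\\hline
\end{array}
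\]

\subsection{Facts about stability and bundles on the plane}\label{facts}

An endomorphism that commutes with a stable Higgs field is a scalar. On $\PP^2$ we also use the following.
\begin{itemize}
\item The rank-2 bundle $V_k$ has $c_1=k-1$ and $c_2=k(k-1)/2$. We have $V_0=\cO\oplus\cO(-1)$, $V_1=\cO^{\oplus2}$ and $V_2=T(-1)$. The bundle $V_k$ is stable for $k\ge2$ and determines its conic for $k\ge3$ \cite{Sch}, \cite[\S6]{Ray}.
\item The moduli space $\bB(c_1,c)$ of stable rank-2 bundles is nonempty exactly when $c\ge2+c_1$. It is then irreducible of dimension $4c-c_1^2-3$, and $\bB(-1,1)=\{T(-2)\}$ \cite{Bar,Hul}.
\end{itemize}

\subsection{Notation}

We work over $\CC$. We write $\PP^n=\PP(W)$ for the space of lines in $W$, and $T$ for its tangent bundle. Thus $W=H^0(T(-1))$, and the fibre of $T(-1)$ at $[f]$ is $W/\CC f$. The space of binary forms of degree $d$ is $R_d$, and $\ell_t\in R_1$ is a form vanishing at $t\in\PP^1$.

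\section{MODULI SPACES AND THEIR TANGENT SPACES}

Stable co-Higgs bundles with fixed rank and Chern classes form a locally closed subscheme $\bM$ of one of Simpson's moduli spaces \cite{Sim}. A universal family exists \'etale locally. The Zariski tangent space at $(V,\Phi)$ is the first hypercohomology $\HH^1_{(V,\Phi)}$ of the complex
\begin{equation}\label{defcomplex}
\End_0V\xrightarrow{\wedge\Phi}\End_0V\otimes T\xrightarrow{\wedge\Phi}\End_0V\otimes\textstyle\bigwedge^2T\longrightarrow\cdots,
\end{equation}
whose differential combines the commutator with the exterior product \cite[\S\S2--3]{Ray}.

We also need stable \emph{pairs} $(V,\phi)$ with $\phi\in H^0(\End_0V(1))$. Let $\HH^i_{(V,\phi)}$ be the hypercohomology of
\begin{equation}\label{paircomplex}
\End_0V\xrightarrow{[\phi,-]}\End_0V(1).
\end{equation}
As usual (compare \cite{BR}), $\HH^1_{(V,\phi)}$ is the tangent space to the moduli space of pairs and $\HH^2_{(V,\phi)}$ is an obstruction space. For $0\ne C\in W$ the field $\phi\otimes C$ is integrable, and it is stable exactly when $\phi$ is. Tensoring with $C$ in degree 1 maps \eqref{paircomplex} to \eqref{defcomplex}.

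\section{SCHWARZENBERGER BUNDLES}

Fix $r\ge n\ge2$ and an immersion $\gamma:\PP^1\to\PP(W^\vee)$ of degree $r$ whose image lies in no hyperplane. It is birational onto its image, since $\PP^1$ is simply connected. It identifies $W$, up to scale, with a base-point-free subspace of $R_r$. Put
\[
Y=\{(f,t)\in\PP^n\times\PP^1: f(t)=0\}.
\]
This is a $\PP^{n-1}$-bundle over $\PP^1$, and the projection $\pi:Y\to\PP^n$ is finite and flat of degree $r$. Write $\cO(a;b)$ for the restriction of $\cO(a)\boxtimes\cO(b)$. The \emph{Schwarzenberger bundles} of $\gamma$ are
\[
V_k=\pi_*\cO(0;k),\qquad k\ge0.
\]
For $r=n=2$ these are the bundles of \cite{Ray}, with branch conic dual to $\gamma(\PP^1)$.

The divisor $Y$ has bidegree $(1,r)$, so $\omega_\pi=\cO(1;r-2)$. Pushing forward its ideal sequence shows that the trace-free part of $\cA=\pi_*\cO_Y$ is
\[
\cA_0\cong\cA/\cO\cong\cO(-1)^{\oplus(r-1)}.
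\]
Put $\Psi=H^0(\cA_0(1))$. The algebra $\cA$ acts on $V_k$, and the \emph{spectral fields} are the elements of
\[
H^0(\cA_0\otimes T)=\Psi\otimes W.
\]
These are the fields of Hitchin's construction. They are integrable because $\cA$ is commutative. We let $\bS_k(n,r)$ be the set of isomorphism classes of $(V_k,\Phi)$, as $\gamma$ varies and $\Phi$ runs over the nonzero spectral fields.

\subsection{The endomorphism bundle}

Inside $Y\times\PP^1$, the fibre product $Y\times_{\PP^n}Y$ is the sum of the diagonal and the divisor
\[
Z=\{(f,t,u):\ell_t\ell_u\text{ divides }f\}.
\]
Let $p_1,p_2:Z\to Y$ and $q:Z\to\PP^n$ be the projections, and define $\cO(a;b,b')$ on $Z$ as on $Y$. Let $D\subset Z$ be the divisor $t=u$, with equation $\delta\in H^0(\cO(0;1,1))$.

\begin{lemma}\label{endo}
The scheme $Z$ is integral and Cohen--Macaulay. With $\cN=\cO(1;k,r-2-k)$, there is an exact sequence
\[
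0\longrightarrow\cA_0\longrightarrow\End_0V_k\longrightarrow q_*\cN\longrightarrow0.
\]
The commutator with a local section $a$ of $\cA$ acts on $q_*\cN$ as multiplication by $p_1^*a-p_2^*a$.
\end{lemma}

\begin{proof}
As a divisor in a smooth variety, $Z$ is Cohen--Macaulay of pure dimension $n$. The map $q$ is finite, hence flat, and it is \'etale over the forms with distinct roots. So $Z$ is reduced. The fibre of $Z$ over $(t,u)$ is a linear space of dimension $n-2$, except at the finitely many pairs with $t\ne u$ and $\gamma(t)=\gamma(u)$. The exceptional fibres have dimension $n-1$, so they are not components. Hence $Z$ is irreducible.

Let $L=\cO(0;k)$. By duality $V_k^\vee=\pi_*(L^{-1}\otimes\omega_\pi)$, so $\End V_k$ is the direct image of $L\boxtimes(L^{-1}\otimes\omega_\pi)$ from the fibre product. Left and right multiplication by $\cA$ act through the two projections. Restriction to $Z$ gives a surjection $\End V_k\to q_*\cN$. At a general point, it takes the off-diagonal entries of an endomorphism with respect to the sheets of $Y$. Its kernel therefore consists of the endomorphisms that commute with $\cA$. As $L$ is invertible, this kernel is $\cA$. Now remove the trace.
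\end{proof}

\begin{lemma}\label{diag}
We have $h^0(\cN(D)|_D)=(n+1)(r+1)-4$ and $h^1(\cN(D)|_D)=0$.
\end{lemma}

\begin{proof}
The divisor $D$ parametrizes forms with a marked double root. Hence $D=\PP(K)$, where $K$ is the kernel of the map $W\otimes\cO_{\PP^1}\to\cO_{\PP^1}(r-1)^{\oplus2}$ given by the two partial derivatives. This map is onto because $\gamma$ is an immersion. The line bundle $\cN(D)|_D=\cO(1;r)$ has the same cohomology as $K^\vee(r)$. The claim follows from the sequence
\[
0\to\cO_{\PP^1}(1)^{\oplus2}\to W^\vee\otimes\cO_{\PP^1}(r)\to K^\vee(r)\to0.\qedhere
\]
\end{proof}

\subsection{Spectral fields and integrable fields}

A spectral field $\Phi$ is a section of $\pi^*T$ on $Y$. Since $p_1=p_2$ on $D$, we can write
\[
p_1^*\Phi-p_2^*\Phi=\delta\,\sigma,\qquad\sigma\in H^0(Z,q^*T(-D)).
\]
We call $\Phi$ \emph{separating} if the zero locus of $\sigma$ has codimension at least 2.

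\begin{proposition}\label{separating}
Let $\Phi$ be a nonzero spectral field.
\begin{itemize}
\item[(i)] $(V_k,\Phi)$ is stable, and $Y$ is the normalization of its spectral variety in the total space of $T$.
\item[(ii)] A general $\Phi$ is separating.
\item[(iii)] If $r=n$, then $\Phi$ fails to be separating exactly when $n\ge3$ and $\Phi=\psi\otimes C$ for some $\psi\in\Psi$ and $C\in W$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $\sigma=0$, then $\Phi$ takes the same value on all sheets, and it vanishes because it is trace-free. So $\sigma\ne0$. As $Z$ is integral, the $r$ values of $\Phi$ over a general point are pairwise distinct. Thus the components of $\Phi$ generate $\CC(Y)$ over $\CC(\PP^n)$. The generic fibre of $V_k$ is one-dimensional over $\CC(Y)$, so it has no proper nonzero invariant subspace. Both claims follow.

(ii) For $\psi\in\Psi$, write $p_1^*\psi-p_2^*\psi=\delta\bar\psi$ with $\bar\psi\in H^0(\cO(1;-1,-1))$. If $\Phi=\sum\psi_i\otimes C_i$, then $\sigma=\sum\bar\psi_i\,q^*C_i$. Locally the $\psi$ generate the algebra $\cA$, so the differences $p_1^*\psi-p_2^*\psi$ generate the ideal of the diagonal. On $Z$ that ideal is $(\delta)$, and therefore the $\bar\psi$ have no common zero. It follows that the sections $\sigma$ generate the rank-$n$ bundle $q^*T(-D)$. A general one vanishes in codimension at least $n$.

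(iii) If $r=n$, then $W=R_n$. Writing $f=h\ell_t\ell_u$ gives
\begin{equation}\label{product}
Z=\PP(R_{n-2})\times\PP^1\times\PP^1,\qquad\cO(a;b,b')=\cO(a,a+b,a+b').
\end{equation}
The map $\psi\mapsto\bar\psi\in R_{n-2}^\vee$ is injective, as in (i), and so is an isomorphism. Thus $\Phi$ is a linear map $\alpha:R_{n-2}\to R_n$, and $\sigma(h,t,u)$ is $\alpha(h)$ modulo $h\ell_t\ell_u$. For each $h$ with $\alpha(h)\ne0$, this vanishes at no more than two pairs $(t,u)$. The remaining zeros form $\PP(\ker\alpha)\times\PP^1\times\PP^1$. That is a divisor exactly when $\alpha$ has rank 1 and $n\ge3$.
\end{proof}

\begin{proposition}\label{allspectral}
If $k\ge4r-3n+2$, then every section of $\End_0V_k\otimes T$ is spectral. If $r=n$ and $k>n$, then every integrable section is spectral.
\end{proposition}

\begin{proof}
Let $\Theta$ be a section and let $\theta\in H^0(\cN\otimes q^*T)$ be its image. We must show that $\theta=0$.

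Take a general point $(f,t,u)\in Z$. The images under $\gamma$ of the roots of $f$ span the hyperplane defined by $f$. So we can choose $n-2$ further roots that give, with $t$ and $u$, linearly independent points. The forms in $W$ that vanish at $t$ and at these further roots make a pencil through $f$. Its moving part has degree $d\le r-n+1$, and $u$ is not a base point. Let $f_v$ be the member whose moving part vanishes at $v$. Then $v\mapsto(f_v,t,v)$ is a rational curve through $(f,t,u)$ that covers a line in $\PP^n$ with degree $d$. On this curve,
\[
\cN\otimes q^*T\cong\cO(3d+r-2-k)\oplus\cO(2d+r-2-k)^{\oplus(n-1)},
\]
where the first summand is tangent to the line. If $k\ge4r-3n+2$, all these degrees are negative, and $\theta=0$.

For $r=n$ this leaves only $k=n+1$. Then $d=1$ and the last $n-1$ degrees are negative. So $\theta$ is tangent to the lines along which only the root $u$ moves. Near a general form, use the roots $t_1,\dots,t_n$ as analytic coordinates and split $V_k$ according to the sheets. The off-diagonal entries of $\Theta$ are then $\Theta_{ij}=b_{ij}\,\partial/\partial t_j$, and
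\[
(\Theta\wedge\Theta)_{11}=\sum_{j\ne1}b_{1j}b_{j1}\,\frac{\partial}{\partial t_j}\wedge\frac{\partial}{\partial t_1}.
\]
If $\theta\ne0$, then no $b_{ij}$ vanishes identically, since $Z$ is integral. In that case $\Theta$ is not integrable.
\end{proof}

\section{DEFORMATIONS}

\begin{theorem}\label{rigid}
Let $r\ge n\ge2$ and $(V,\Phi)\in\bS_k(n,r)$. Suppose either that $\Phi$ is separating, or that $r=n$ and $k>n$. Then $\bM$ is smooth of dimension $2r(n+1)-4$ at $(V,\Phi)$, and $\bS_k(n,r)$ contains a neighbourhood of $(V,\Phi)$ in $\bM$.
\end{theorem}

\begin{proof}
By Lemma \ref{endo}, the complex \eqref{defcomplex} contains $\cA_0\otimes\bigwedge^\bullet T$ as a subcomplex with zero differential. The quotient is $q_*\cK$, where $\cK=\cN\otimes\bigwedge^\bullet q^*T$ has differential $\delta\sigma\wedge-$. Since $H^1(\cA_0)=0$ and $\cH^0(\cK)=0$, we get an exact sequence
\begin{equation}\label{upper}
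0\longrightarrow\Psi\otimes W\longrightarrow\HH^1_{(V,\Phi)}\longrightarrow H^0(Z,\cH^1(\cK)).
\end{equation}
We claim that the last term is $H^0(\cN(D)|_D)$.

\smallskip
\textbf{Case 1: $\Phi$ is separating.} A cocycle of $\cK$ in degree 1 is a multiple of $\sigma$ wherever $\sigma\ne0$. The coefficient is a section of $\cN(D)$, and it extends across the zeros of $\sigma$ because $Z$ is Cohen--Macaulay. Hence $\cH^1(\cK)=\cN(D)/\cN=\cN(D)|_D$.

\smallskip
\textbf{Case 2: $r=n$ and $\Phi$ is not separating.} Then $n\ge3$ and $\sigma=\bar\psi\,q^*C$, where $q^*C$ has finitely many zeros. Let $G$ be the divisor of $\bar\psi$. The argument of Case 1 gives $\cH^1(\cK)=\cN(D+G)/\cN$. By \eqref{product} we have $G\cong\PP^{n-3}\times\PP^1\times\PP^1$ and an exact sequence
\begin{equation}\label{extra}
0\longrightarrow\cN(D)|_D\longrightarrow\cH^1(\cK)\longrightarrow\cO_G(2,k+2,n-k)\longrightarrow0.
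\end{equation}
The last sheaf has no sections when $k>n$. This proves the claim.

\smallskip
Lemma \ref{diag} now gives
\[
\dim\HH^1_{(V,\Phi)}\le(r-1)(n+1)+(r+1)(n+1)-4=2r(n+1)-4.
\]
The maps $\gamma$ form an open subset of $\PP(\Hom(W,R_r))$. So the data $(\gamma,\Phi)$ with $\Phi\ne0$ form a smooth irreducible variety $U$ of dimension $2r(n+1)-1$. It maps to $\bM$ with image $\bS_k(n,r)$.

By Proposition \ref{separating}(i), a point of the image determines the cover $\pi$ together with the section $\Phi$ of $\pi^*T$, up to isomorphism. The branch locus of $\pi$ is the dual variety of $\gamma(\PP^1)$. By biduality it determines $\gamma$ up to reparametrization. For fixed $\gamma$, the field is determined up to finitely many deck transformations. Thus the fibres of $U\to\bM$ have dimension at most 3, and $\bM$ has dimension at least $2r(n+1)-4$ at $(V,\Phi)$.

The two bounds agree, so $\bM$ is smooth of this dimension near $(V,\Phi)$. Over such a neighbourhood, $U\to\bM$ is a map of smooth varieties with fibres of the expected dimension. It is therefore open.
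\end{proof}

For $r=n$, the theorem omits only the decomposable fields with $n\ge3$ and $k\le n$. Rigidity fails for all of them.

\begin{theorem}\label{sharp}
Let $r=n\ge3$ and $0\le k\le n$, and let $\Phi=\psi\otimes C\ne0$ with $\psi\in\Psi$. Then
\[
\dim\HH^1_{(V_k,\Phi)}=2n(n+1)-4+e,\qquad e=\binom{n-1}{2}(k+3)(n-k+1)>0.
\]
Every neighbourhood of $(V_k,\Phi)$ contains points outside $\bS_k(n,n)$.
\end{theorem}

\begin{proof}
The sequences \eqref{upper} and \eqref{extra} still hold. The last sheaf in \eqref{extra} now has $h^0=e$ and $h^1=0$. So $\cH^1(\cK)$ has $h^0=(n+1)^2-4+e$ and $h^1=0$.

The complex \eqref{paircomplex} of the pair $(V_k,\psi)$ contains $[\cA_0\xrightarrow{0}\cA_0(1)]$, whose only hypercohomology is $\Psi$ in degree 1. The quotient is $q_*[\cN\to\cN(D+G)]$. Hence $\HH^2_{(V_k,\psi)}=0$, and
\[
0\to\Psi\to\HH^1_{(V_k,\psi)}\to H^0(\cH^1(\cK))\to0
\]
is exact. This surjection factors through $\HH^1_{(V_k,\Phi)}$. So the last map in \eqref{upper} is onto, which gives the formula.

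The moduli space of pairs is smooth at $(V_k,\psi)$, of dimension $(n-1)+(n+1)^2-4+e$. If $(V',\phi'\otimes C)$ lies in $\bS_k(n,n)$, then $\phi'$ belongs to the space $\Psi$ of some curve $\gamma'$. Such pairs depend on at most $(n-1)+(n+1)^2-4$ parameters. A general nearby pair therefore gives a point outside $\bS_k(n,n)$.
\end{proof}

Combining Theorem \ref{rigid} with Propositions \ref{separating} and \ref{allspectral}, we obtain:

\begin{corollary}\label{component}
For all $r\ge n\ge2$ and $k\ge0$, the closure of $\bS_k(n,r)$ is a generically smooth irreducible component of $\bM$, of dimension $2r(n+1)-4$. If $k>n$, then $\bS_k(n,n)$ is smooth and open in $\bM$, and it contains $(V_k,\Phi)$ for every nonzero integrable $\Phi$.
\end{corollary}

\section{RANK TWO ON THE PLANE}

From here on $V$ has rank 2 on $\PP^2$, with $c_1\in\{0,-1\}$ and $c_2=c$. We write $\bS_k$ for $\bS_k(2,2)$, twisted into this range. By \S\ref{facts},
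\[
\bS_{2m}\subset\bM^*(-1,m^2),\qquad\bS_{2m+1}\subset\bM^*(0,m(m+1)).
\]
Each $\bS_k$ is open, smooth and irreducible of dimension 8, by Theorem \ref{rigid} and Proposition \ref{separating}(iii).

\subsection{Determining the stable Higgs fields}

A rank-2 Higgs field factors through a line bundle. This idea is used for ordinary Higgs bundles by He and Liu \cite{HL}. On the plane, stability determines the line bundle.

\begin{lemma}\label{factor}
If $(V,\Phi)\in\bM^*$, then $\Phi=\phi\otimes C$, where $C\in W$ and $\phi\in H^0(\End_0V(1))$ has finitely many zeros. The factors are unique up to scale.
\end{lemma}

\begin{proof}
Commuting elements of $\mathfrak{sl}_2$ are proportional, so $\Phi:T^\vee\to\End_0V$ has generic rank 1. The saturation of its image is a line bundle $\cO(-d)$. Its inclusion is a section $\phi$ of $\End_0V(d)$ with finitely many zeros. Then $\Phi=\phi\otimes C$ with $0\ne C\in H^0(T(-d))$, which forces $d\le1$. If $d\le0$, multiplying $\phi$ by a form of degree $-d$ gives a nonzero trace-free endomorphism that commutes with $\Phi$. This contradicts stability, so $d=1$. Two independent elements of $W$ are generically independent in $T(-1)$, which gives uniqueness.
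\end{proof}

Let $p$ be the zero of $C$, let $\Gamma$ be the zero scheme of $\phi$, and let $\rho=-\det\phi\in H^0(\cO(2))$. We identify $\End_0V$ with $S^2V(-c_1)$ by letting $s_1s_2$ act as $v\mapsto(s_1\wedge v)s_2+(s_2\wedge v)s_1$.

\begin{proposition}\label{classify}
Let $(V,\phi\otimes C)\in\bM^*(c_1,c)$.
\begin{itemize}
\item[(a)] If the quadratic form $\rho$ has rank 3, then the point lies in some $\bS_k$.
\item[(b)] If $\rho$ has rank 2, then $V=\cO\oplus\cO(c_1)$.
\item[(c)] If $\rho$ has rank at most 1, then $c_1=-1$, $c\ge0$ and $\phi=s_1s_2$. Here each $s_i\in H^0(V(1))$ has a finite zero scheme of length $c$, and $\rho=\ell^2$ with $\ell=s_1\wedge s_2$. The bundle $V$ is $\cO\oplus\cO(-1)$ if $c=0$, and is stable if $c>0$.
\end{itemize}
\end{proposition}

\begin{proof}
In cases (a) and (b), the quadric $w^2=\rho$ is a normal double cover of the plane. Letting $w$ act by $\phi$ makes $V$ the direct image of a rank-1 sheaf on it. This sheaf has depth 2, so it is reflexive.

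If the quadric is smooth, the sheaf is $\cO(0,k)$ with $k\ge0$, after a twist and a choice of ruling. This proves (a). The class group of the quadric cone is generated by a ruling, which is half the hyperplane class. So the cone has two such sheaves up to twist. The structure sheaf gives $\cO\oplus\cO(-1)$. Writing $\rho=xy$, the other must give $\cO^{\oplus2}$ with the field $\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$. This proves (b).

In case (c), the binary quadratic form $\phi$ has square discriminant, so it factors over the function field. Saturating the factors gives sections $s_i\in H^0(V(m_i))$ with finitely many zeros. The ratio of $\phi$ to $s_1s_2$ has no zero or pole along a curve. Hence $m_1+m_2=1-c_1$, and we may take $\phi=s_1s_2$. The subsheaves $\cO(-m_i)\subset V$ are invariant, with eigenvalues $\pm s_1\wedge s_2$. Stability gives $-m_i<c_1/2$, so $m_i\ge1$. Therefore $c_1=-1$ and $m_1=m_2=1$. The zero scheme $\Sigma$ of $s_i$ has length $c_2(V(1))=c$, and there is an exact sequence
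\begin{equation}\label{serre}
0\longrightarrow\cO(-1)\longrightarrow V\longrightarrow I_\Sigma\longrightarrow0.
\end{equation}
It splits if $c=0$. If $c>0$, it shows that $H^0(V)=0$, so $V$ is stable.
\end{proof}

Let $c\ge2$. In case (c), the sequence \eqref{serre} shows that $h^0(V(1))$ is 2 if $\Sigma$ lies on a line, and 1 otherwise. Among the points of case (c), define
\[
\bL_c=\{h^0(V(1))=2\},\qquad\bN_c=\{\rho=0\}=\{\phi=s^2\}.
\]
Every such point lies in one of the two. Both are closed in $\bM^*$, by semicontinuity and because $\det\Phi=-\rho\otimes C^2$. The fields in $\bN_c$ come from the Serre construction, as do the nilpotent fields of \cite{BH}.

\begin{lemma}\label{families}
For $c\ge2$, the loci $\bL_c$ and $\bN_c$ are irreducible, of dimensions $2c+5$ and $3c+2$. We have $\bN_2\subset\bL_2$. For $c\ge3$, neither locus contains the other.
\end{lemma}

\begin{proof}
For every $\Sigma$ of length $c$, the space $\Ext^1(I_\Sigma,\cO(-1))=H^1(I_\Sigma(-2))^\vee$ has dimension $c$. For reduced $\Sigma$ a general extension is locally free, since the Cayley--Bacharach condition for $\cO(-2)$ is vacuous. So the data $(V,[s])$ form a nonempty open subset of a $\PP^{c-1}$-bundle over the Hilbert scheme of $c$ points. This is irreducible of dimension $3c-1$. The choice of $s^2\otimes C$ adds 3 parameters.

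Suppose that $V$ is stable and $s_1,s_2$ is a basis of $H^0(V(1))$. Both sections have finitely many zeros, so $\ell=s_1\wedge s_2\ne0$. They have no common zero, since $\ell$ vanishes only to first order. The map $v\mapsto(v\wedge s_1,v\wedge s_2)$ therefore gives
\begin{equation}\label{elementary}
0\longrightarrow V\longrightarrow\cO^{\oplus2}\longrightarrow\cO_\Lambda(c)\longrightarrow0,
\end{equation}
where $\Lambda$ is the line $\ell=0$ and the degree is fixed by $c_2(V)$. Conversely, the kernel of any such surjection is a bundle with $H^0(V)=0$ and $H^0(V(1))=\ell\cdot\CC^2$. These bundles thus correspond to lines carrying a base-point-free pencil of degree $c$. They form an irreducible family of dimension $2+2(c-1)$. The choice of $\phi\otimes C$ with $\phi\in S^2H^0(V(1))$ adds 5 parameters.

A general point of $\bL_c$ has $\rho\ne0$. Every $\Sigma$ of length 2 lies on a line, while a general $\Sigma$ of greater length does not. This gives the last two statements.
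\end{proof}

\subsection{Tangent spaces}

\begin{lemma}\label{gamma}
In case (c), the form $\ell$ vanishes on $\Gamma$. We have $h^1(I_\Gamma(2))=0$ in cases (a) and (b), and in case (c) when $c\le1$. For $c\ge2$,
\[
h^1(I_\Gamma(2))=\begin{cases}2c-3&\text{on }\bL_c\setminus\bN_c,\\3c-6&\text{on }\bN_c\setminus\bL_c,\\3c-5&\text{on }\bL_c\cap\bN_c.\end{cases}
\]
\end{lemma}

\begin{proof}
If a form lies in the square of an ideal sheaf, its partial derivatives lie in that ideal sheaf. Apply this to $\rho\in H^0(I_\Gamma^2(2))$. It shows that $\Gamma$ is empty in case (a), has length at most 1 in case (b), and satisfies $\ell|_\Gamma=0$ in case (c).

If $\ell\ne0$, then $s_1$ and $s_2$ have no common zero, and $\Gamma$ is the disjoint union of their zero schemes. It has length $2c$ and lies on a line, so $h^1(I_\Gamma(2))=\max(0,2c-3)$.

If $\phi=s^2$, then $I_\Gamma=I_\Sigma^2$. This has colength $3c$ because $\Sigma$ is a local complete intersection. For $c\le1$ it imposes independent conditions on conics. For $c\ge2$, at most one line contains $\Sigma$. By the remark on derivatives, a nonzero conic in $I_\Sigma^2$ must be the square of that line. So $h^0(I_\Gamma(2))$ is 1 on $\bL_c\cap\bN_c$ and 0 on the rest of $\bN_c$. Now use $\chi(I_\Gamma(2))=6-3c$.
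\end{proof}

\begin{theorem}\label{tangent}
At every point $(V,\Phi)=(V,\phi\otimes C)$ of $\bM^*$,
\[
\dim\HH^1_{(V,\Phi)}=8+h^1(I_\Gamma(2))+\varepsilon,
\]
where $\varepsilon=1$ if $\phi(p)=0$ and $\varepsilon=0$ otherwise.
\end{theorem}

\begin{proof}
Put $E=\End_0V$. As $\Gamma$ is finite, the kernel of $[\phi,-]:E\to E(1)$ is $\phi\cdot\cO(-1)$. Let $\cQ$ be the cokernel. The map $x\mapsto\tr(\phi x)$ gives a surjection $\cQ\to I_\Gamma(2)$ that is an isomorphism away from $\Gamma$. Hence
\[
H^1(\cQ)=H^1(I_\Gamma(2)),\qquad H^2(\cQ)=0.
\]
Also $\chi(\cQ)=\chi(E(1))-\chi(E)=6$. So $h^0(\cQ)=6+h^1(I_\Gamma(2))$.

Let $\cH^i$ be the cohomology sheaves of \eqref{defcomplex}. The sheaf $\cH^0=\cO(-1)$ has no cohomology, so $\HH^1_{(V,\Phi)}=H^0(\cH^1)$. We use the sequence
\[
0\longrightarrow\cO(1)\xrightarrow{\,C\,}T\xrightarrow{\wedge C}I_p(2)\longrightarrow0.
\]
A local section $\theta$ of $E\otimes T$ is a cocycle exactly when $\theta\wedge C$ commutes with $\phi$. That means $\theta\wedge C=g\phi$ for a section $g$ of $\cO(1)$. A given $g$ occurs locally exactly when $g\phi$ vanishes at $p$. So $\theta\mapsto g$ gives an exact sequence
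\begin{equation}\label{hone}
0\longrightarrow\cQ\longrightarrow\cH^1\longrightarrow J(1)\longrightarrow0,
\end{equation}
where $J=I_p$ if $\varepsilon=0$ and $J=\cO$ if $\varepsilon=1$. Since $h^0(J(1))=2+\varepsilon$, it remains to lift each $g\in H^0(J(1))$ to $\cH^1$.

The fields $\phi\otimes C'$ with $C'\in W$ lift all of $H^0(I_p(1))$. So assume that $\phi(p)=0$. The obstruction to lifting $g$ lies in $H^1(I_\Gamma(2))$. By Lemma \ref{gamma} we may assume that we are in case (c), with $s_1(p)=0$.

On an open cover, choose sections $\eta_i$ of $V\otimes T$ with $\eta_i\wedge C=gs_1$. Then $\eta_is_2$ is a local lift of $g$. On overlaps, $\eta_i-\eta_j=v_{ij}\otimes C$ with $v_{ij}$ a section of $V(1)$. The obstruction is represented by
\[
\tr\bigl((s_1s_2)\circ(v_{ij}s_2)\bigr)=2\ell\,(v_{ij}\wedge s_2).
\]
The equality holds because both endomorphisms are trace-free and have $s_2$ as an eigenvector, with eigenvalues $\ell$ and $v_{ij}\wedge s_2$. As $\ell$ vanishes on $\Gamma$, this class comes from $H^1(\cO(1))$ through the map $\ell:\cO(1)\to I_\Gamma(2)$. It is therefore zero.
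\end{proof}

\subsection{Components and singularities}

\begin{theorem}\label{plane}
The spaces $\bM^*=\bM^*(c_1,c)$ have the following structure.
\begin{itemize}
\item[(i)] The irreducible components are those of Table 1, and $\bM^*$ is empty for all other Chern classes.
\item[(ii)] For $k\ge3$, the locus $\bS_k$ is a connected component of $\bM^*$. For odd $k\ge3$ it is all of $\bM^*$.
\item[(iii)] A point is singular exactly when $\phi(p)=0$, or $c\ge3$ and the point lies in $\bL_c\cap\bN_c$. The scheme $\bM^*$ is nonreduced wherever $\phi(p)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For the classes $(-1,0)$, $(0,0)$ and $(-1,1)$, Proposition \ref{classify} and \S\ref{facts} allow only one bundle $V$. Then $\bM^*$ is the image of an open subset of $H^0(\End_0V(1))\times W$. So it is irreducible, and it contains $\bS_0$, $\bS_1$ or $\bS_2$ as an open subset. The remaining cases follow from Proposition \ref{classify} and Lemma \ref{families}, because $\bS_k$ is open and disjoint from $\bL_c\cup\bN_c$.

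For the other parts we need Lemma \ref{factor} in families. Let $\bM'\subset\bM^*\times\PP(W)$ be the closed subscheme defined by $\Phi\wedge C=0$. The projection to $\bM^*$ is proper. Each fibre is a linear space with one point, so it is a reduced point. Thus $\bM'$ is a closed subscheme of $\bM^*$ with the same support. In particular, a family over a smooth curve can be written locally on the curve as $\Phi_b=\phi_b\otimes C_b$.

(ii) The odd case follows from (i). Let $k=2m$ with $m\ge2$, and suppose that $\bS_k$ is not closed. Then there is a family $(V_b,\phi_b\otimes C_b)$ over a smooth curve, with general member in $\bS_k$ and special member $(V,\phi\otimes C)$ in $\bL_c\cup\bN_c$. We may replace $C_b$ by a constant section whose zero avoids $\Gamma$, so that $\varepsilon=0$.

Suppose that the special member lies in $\bN_c\setminus\bL_c$. By Theorem \ref{tangent} and Lemma \ref{gamma}, its tangent space has dimension $3c+2=\dim\bN_c$. Then $\bM^*$ coincides with $\bN_c$ near this point, a contradiction.

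So the special member lies in $\bL_c$. For each $t\in\PP^1$, the line $H_t=\{f:f(t)=0\}$ lifts to $H_t\times\{t\}\subset Y$. Hence the restriction of $\pi_*\cO(0;2m)$ to $H_t$ has a trivial line bundle as a quotient. After twisting by $\cO(-m)$, the kernel is $\cO(m-1)$. Thus for general $b$ there is a curve of lines $H$ with $H^0(V_b(-1)|_H)\ne0$. By semicontinuity of cohomology and of fibre dimension, $V$ also has infinitely many such lines. But \eqref{elementary} embeds $V|_H$ in $\cO_H^{\oplus2}$ for every $H\ne\Lambda$. This contradiction shows that $\bS_k$ is closed. It is also open and irreducible.

(iii) By (i), (ii) and Lemma \ref{gamma}, the number $8+h^1(I_\Gamma(2))$ equals the local dimension of $\bM^*$, except on $\bL_c\cap\bN_c$ for $c\ge3$. There it is $3c+3$, which is larger. Theorem \ref{tangent} now gives the singular locus.

A tangent vector to $\bM'$ satisfies $\theta\wedge C+\Phi\wedge C'=0$ for some $C'\in W$. Its image $g$ in \eqref{hone} therefore vanishes at $p$. If $\phi(p)=0$, we showed that $\bM^*$ has a tangent vector with $g(p)\ne0$. Then $\bM'$ and $\bM^*$ differ at this point although they have the same support. So $\bM^*$ is not reduced there.
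\end{proof}

We can now restore the zero field.

\begin{corollary}
The full moduli space $\bM(c_1,c)$ is nonempty exactly when $c\ge0$ and $(c_1,c)\ne(0,1)$, and it is then connected. Its irreducible components are the closures of those in Table 1, together with $\bB(0,c)$ for $c\ge3$ and $\bB(-1,c)$ for $c\ge4$.
\end{corollary}

\begin{proof}
As a set, $\bM=\bM^*\sqcup\bB$. This gives the first claim and settles $c=0$. For $c>0$, every underlying bundle is stable by Proposition \ref{classify}. Scaling the field therefore joins each point to the irreducible space $\bB$.

The space $\bB$ fails to be a component exactly when the bundles that carry a nonzero field are dense in it. For $c_1=0$ these bundles, when they exist, depend on 5 parameters. They are dense only for $c=2$. For $c_1=-1$ and $c\le3$, every stable bundle has $h^0(V(1))\ge\chi(V(1))=4-c>0$, and so carries a field $s^2\otimes C$. For $c_1=-1$ and $c\ge4$, they depend on at most $3c-1<4c-4$ parameters.
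\end{proof}

\section{REMARKS}

\subsection{Singular conics}\label{singular}

For $k\ge3$, Theorem \ref{plane}(ii) shows that Rayan's family has no extension across the singular conics by stable co-Higgs bundles with nonzero field. Conics of rank 2 do not occur at all for its Chern classes. For even $k\ge4$, double lines and the zero conic do occur, but only on the other components $\bL_c$ and $\bN_c$.

The pairs $(V,\phi)$ underlying those components form families of dimensions $2c+3$ and $3c$. It is stated in \cite[Theorem 1.1]{Corn} that the moduli space of $\cO(1)$-valued pairs with Schwarzenberger Chern classes is smooth of dimension 6. For even $k\ge4$, this must be restricted to the Schwarzenberger component. Likewise, $k=3$ is excluded in \cite{Ban} on account of fields not of the form $\phi\otimes C$. By Proposition \ref{allspectral}, no such field is integrable.

\subsection{The hypothesis in higher rank}

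When $r>n$, Theorem \ref{rigid} cannot in general be extended to all nonzero spectral fields. Take $n=2$, $r\ge3$ and $0\ne\psi\in\Psi$. Stability and Serre duality give $\HH^0_{(V_k,\psi)}=\HH^3_{(V_k,\psi)}=0$. So the moduli space of pairs has dimension at least
\[
\chi(\End_0V_k(1))-\chi(\End_0V_k)=2(r^2-1)
\]
at $(V_k,\psi)$. Schwarzenberger pairs depend on at most $(3r-1)+(r-1)$ parameters, which is fewer. As in Theorem \ref{sharp}, $(V_k,\psi\otimes C)$ is not rigid, for any $k$.

\subsection{What remains open}

For $k>n\ge3$ we have shown that $\bS_k(n,n)$ is open in the locus of nonzero fields. We have not shown that it is closed there, as it is for $n=2$. Our proof on the plane uses the classification of all possible limits, which we do not have in higher rank.

\end{document}
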